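\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Optimal PAC Bounds from $O(d)$ Bits of Information}
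\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether information-theoretic generalization bounds can express the optimal rate $(d+\log(1/\delta))/n$ for realizable learning of a class of VC dimension $d$. Two obstacles have stood in the way: (i)~the output hypothesis of an accurate learner may have unbounded mutual information with its training set, and the known bound on its conditional mutual information (CMI) is $O(d\log n)$; (ii)~bounds based on Shannon information have the wrong dependence on $\delta$.

We show that unlabeled data remove obstacle~(i) entirely. Given $n$ labeled and $n$ unlabeled examples, a deterministic learner attains the optimal rate with an output whose entropy, conditionally on the unlabeled examples, is $O(d)$. The plain mutual information bound is therefore optimal for every VC class. A consistent variant has CMI $O(d)$. The number of unlabeled examples is also optimal: with $o(d/\epsilon)$ of them, error $\epsilon$ can force unbounded mutual information, however many labeled examples are available.

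Obstacle~(ii) can be removed without unlabeled data. We convert any learner into a consistent one whose losses on the supersample have a code length controlled, at every confidence level, by the risk of the original learner. For VC classes this gives evaluated R\'enyi information $O(d)$, and with it the optimal high-probability bound.

Both upper bounds come from one lemma: the overlap of independent random sets has entropy linear in their sizes, whatever the size of the ground set. We do not settle whether hypothesis-level CMI $O(d)$ is attainable without unlabeled data.
\end{abstract}

\section{Introduction}

A learner that reveals little about its training set generalizes. Russo and Zou~\cite{RZ16} and Xu and Raginsky~\cite{XR17} made this precise using the mutual information between the sample and the output hypothesis. A basic test of such a framework is whether it recovers what is known about VC classes. In the realizable setting, the best possible risk with confidence $1-\delta$ is of order
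\begin{equation}\label{eq:optimal}
\frac{d+\log(1/\delta)}{n},
\end{equation}
where $d$ is the VC dimension and $n$ is the sample size~\cite{BEHW89,EHKV89,Han16}. To pass the test, a framework needs an accurate learner that reveals $O(d)$ bits.

Mutual information fails this test. Building on~\cite{BMNSY18,NSY18}, Livni and Moran~\cite{LM20} showed that every accurate learner for thresholds on an infinite domain reveals an unbounded amount of information. Steinke and Zakynthinou~\cite{SZ20} avoided this failure by conditioning on a supersample. They obtained CMI $O(d\log n)$ for every VC class, and asked whether $O(d)$ is possible~\cite{SZ20open}. Haghifam, Dziugaite, Moran and Roy~\cite{HDMR21} proved that it is impossible for proper learners, and possible for classes with a small stable compression scheme. They also drew attention to the \emph{evaluated} CMI (eCMI), which measures only the information in the losses on the supersample. For this weaker quantity the logarithm was recently removed.

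\begin{theorem}[Hanneke and Wang~\cite{HW26}]\label{thm:hw}
Every class of VC dimension $d$ has a randomized learner with eCMI $O(d)$ and expected training error $O(d/n)$ on realizable data.
\end{theorem}

Theorem~\ref{thm:hw} leaves two gaps. First, it says nothing about the information in the hypothesis itself, which is the object that gets released. Second, it yields~\eqref{eq:optimal} only in expectation. As observed in~\cite[Section~2]{HDMR21}, a bound on CMI gives a dependence on confidence of order $1/\delta$ and, in general, nothing better. That paper suggests that a finer measure of information might recover the optimal PAC sample complexity.

This paper addresses both gaps. We close the second. We close the first for learners that also receive unlabeled examples, and we determine how many such examples are needed. It has long been known that unlabeled data make the mutual information finite: one builds a cover of the class from them and selects an element of it~\cite{XR17,BMNSY18,ABM19}. That method reveals order $d\log(n/d)$ bits and loses the same logarithm in the risk. To our knowledge, no bound of order $d$ on the information in the hypothesis was known for general VC classes in the realizable setting, even with a known marginal distribution. Appendix~\ref{app:known} summarizes the earlier bounds.

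\subsection{Contributions}

\begin{enumerate}[leftmargin=1.5em]
\item We give, for every VC class, a learner that uses $n$ labeled and $n$ unlabeled examples, attains~\eqref{eq:optimal}, and outputs a hypothesis of conditional entropy $O(d)$ (Theorem~\ref{thm:main}). The bound holds for a R\'enyi entropy of order less than one, which is strong enough to certify~\eqref{eq:optimal} at all confidence levels simultaneously. A consistent variant has CMI $O(d)$, the bound asked for in~\cite{SZ20open}.

\item We prove that $\Omega(d/\epsilon)$ unlabeled examples are necessary to reach expected error $\epsilon$ with \emph{any} finite bound on the mutual information (Theorem~\ref{thm:lower}). Thus the learner in Item~1 is optimal, up to constant factors, in both of its sample sizes.

\item Without unlabeled data, we show that evaluated information is universal at all confidence levels (Theorem~\ref{thm:universal}). For every learner, every label space and every distribution with deterministic labels, the code length of the losses of a three-vote version of the learner is bounded by the exponential moments of the learner's risk. Conversely, this code length bounds the exponential moments of the risk of the vote. For VC classes we obtain a deterministic consistent learner for which an information bound gives~\eqref{eq:optimal} (Corollary~\ref{cor:pac}).
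\end{enumerate}

The rate~\eqref{eq:optimal} itself is not new, and our learners are built from known optimal ones. What is new is that this rate can be attained, and certified, with $O(d)$ bits.

\paragraph{Related techniques.}
Voting among learners trained on disjoint blocks appears in~\cite{AHLZ24}. Hanneke and Wang~\cite{HW26} exploit the independence of such voters given the supersample, and bound the entropy of the losses one example at a time. We use the same independence, but encode the whole error set at once (Lemma~\ref{lem:overlap}), which is what gives exponential tails. The encoding resembles those used for sunflowers and thresholds~\cite{ALWZ21,PP24}. Labeling public examples with a teacher and training a student on them is a standard device in private learning~\cite{BNS15,PAEGT17,BTT18}. Our student combines the one-inclusion graph~\cite{HLW94}, a noise-tolerant orientation in the spirit of Long~\cite{Long99}, and the martingale argument of~\cite{ACSZ23}. For high-probability bounds from R\'enyi and pointwise information measures, see~\cite{EGI21,HD20,GSZ21}.

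\section{Preliminaries}\label{sec:prelim}

Let $\cD$ be a distribution on $\cX\times\cY$. Except in Theorem~\ref{thm:universal}, $\cY=\{0,1\}$. The risk of $h:\cX\to\cY$ is $R(h)=\PP_{(x,y)\sim\cD}[h(x)\ne y]$. Its empirical risk on the training set $S\sim\cD^n$ is denoted by $\hat R(h)$. We call $\cD$ \emph{realizable} by $\cH$ if $R(h^\star)=0$ for some $h^\star\in\cH$.

A learner receives $S$ and possibly an independent sequence $X'$ of unlabeled examples, drawn i.i.d.\ from the marginal of $\cD$. It outputs a classifier $W$, which need not belong to $\cH$. It is \emph{consistent} if $\hat R(W)=0$ almost surely. Logarithms are natural. We assume that all maps are measurable, which is automatic when $\cX$ and $\cY$ are countable.

For a real random variable $Y$, put
\[
\Psi_\lambda(Y)=\tfrac1\lambda\log\EE e^{\lambda Y}\quad(\lambda>0),\qquad \Psi_0(Y)=\EE Y .
\]
This is nondecreasing in $\lambda$. For $d\ge1$ we write $Y\preceq d$ if $\Psi_c(Y)\le Cd$ for absolute constants $c,C>0$. In that case $Y=O(d+\log(1/\delta))$ with probability at least $1-\delta$, for every $\delta$. If $\EE e^Y\le1$, then $Y\preceq d$. By the Cauchy--Schwarz inequality, the relation is preserved under adding two variables and under multiplying by a positive absolute constant.

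\subsection{Information revealed by a learner}

The \emph{input--output mutual information} of a learner is $I(W;S\mid X')$. To define the CMI~\cite{SZ20}, let $Z$ be a $2\times n$ array of i.i.d.\ examples from $\cD$, and let $U$ be uniform on $\{0,1\}^n$, with $Z$, $U$ and $X'$ independent. The training set consists of the entries $Z_{U_j,j}$. The other entries are \emph{ghost} entries. Let $L\in\{0,1\}^{2\times n}$ be the array of the $0$--$1$ losses of $W$ on $Z$. The CMI is $I(W;U\mid Z,X')$, and the eCMI is $I(L;U\mid Z,X')$. When there are no unlabeled examples these are the usual definitions.

We bound these quantities by a stronger one.

\begin{definition}
A \emph{code} for a random variable $V$ given a random element $G$ is a probability mass function $Q$ that may depend on $G$. For $s\ge0$, the \emph{code length of order $s$} is
\[
\Ent_s(V\mid G)=\inf_Q\,\Psi_s\big(\log(1/Q(V))\big).
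\]
\end{definition}

The quantity $\Ent_0=\Ent$ is the conditional Shannon entropy. For $s>0$, $\Ent_s$ is the conditional R\'enyi entropy of order $1/(1+s)$~\cite{Cam65,Ari77}, although we use only the definition above. It is nondecreasing in $s$, and it does not increase when $V$ is replaced by a function of $(V,G)$. In particular, $I(V;V'\mid G)\le\Ent_s(V\mid G)$ for every $V'$. Like the marginal of $W$ in the definition of mutual information, a code is a tool of the analysis and may depend on $\cD$.

\subsection{Generalization from code length}

The following bounds are of a standard type. We prove them in Appendix~\ref{app:gen}.

\begin{proposition}\label{prop:gen}
Let $\delta\in(0,1)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item Every learner satisfies $\EE R(W)\le 2\log2\cdot\EE\hat R(W)+2I(W;S\mid X')/n$. For $s>0$, with probability at least $1-\delta$,
\[
R(W)\le 2\log 2\cdot\hat R(W)+\frac2n\Big(\Ent_s(W\mid X')+\big(1+\tfrac1s\big)\log\tfrac2\delta\Big).
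\]
\item Every consistent learner satisfies $\Psi_\lambda(nR(W))\le\Ent_s(L\mid Z,X')/\log2$ for $s\ge0$, where $\lambda=\frac{s\log2}{1+s}$. Hence, for $s>0$, with probability at least $1-\delta$,
\[
R(W)\le\frac{\Ent_s(L\mid Z,X')+(1+\frac1s)\log\frac1\delta}{n\log2}.
\]
\end{enumerate}
\end{proposition}

A bound of $O(d)$ on the code length of one fixed order $s>0$, together with small training error, therefore yields~\eqref{eq:optimal} for all $\delta$.

\section{Optimal Mutual Information Bound for VC Classes}\label{sec:main}

The main result of the paper is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $C,s>0$ with the following property. Let $\cH$ have VC dimension $d\ge1$, and let $n\ge3$. There is a deterministic learner, using $n$ labeled and $n$ unlabeled examples, whose output $W$ satisfies, for every realizable $\cD$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
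\item $I(W;S\mid X')\le\Ent_s(W\mid X')\le Cd$;
\item $nR(W)\preceq d$ and $n\hat R(W)\preceq d$.
\end{enumerate}
Moreover, let $W^+$ be obtained from $W$ by correcting its mistakes on $S$. Then $W^+$ is consistent, and
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,start=3]
\item $I(W^+;U\mid Z,X')\le\Ent_s(W^+\mid Z,X')\le Cd$.
\end{enumerate}
\end{theorem}

Substituting~(i) and the bound on $\hat R(W)$ into Proposition~\ref{prop:gen}(a) gives the rate $O(d/n)$ in expectation and~\eqref{eq:optimal} with high probability. Substituting~(iii) into Proposition~\ref{prop:gen}(b) gives the same rates for $W^+$. These rates cannot be improved by unlabeled data, since the lower bounds of~\cite{BEHW89,EHKV89} use a fixed marginal distribution. For the same reason, the inequality $\EE R\le\mathrm{CMI}/(n\log2)$ for consistent learners~\cite{SZ20} shows that~(iii) is optimal for $n\ge d$.

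\begin{remark}
By Markov's inequality, (i) has a concrete meaning. Once $\cD$ and the unlabeled examples are fixed, there is a list of at most $e^{Cd}\delta^{-1/s}$ classifiers, and $W$ belongs to this list with overall probability at least $1-\delta$. The size of the list does not depend on $n$, although the output has error of order $d/n$.
\end{remark}

\subsection{The Entropy of an Overlap}

A random $k$-element subset of an $n$-element set can have entropy $k\log(n/k)$. This is the source of the logarithm in bounds based on counting. The next lemma shows that the logarithm disappears for the part that two independent sets have in common. Informally, an outcome that is hard to predict is unlikely to occur twice.

\begin{lemma}[Overlap lemma]\label{lem:overlap}
Let $E_1,E_2,E_3$ be random subsets of a finite set that are conditionally independent given $G$. Let $A$ be any random set such that each element of $A$ lies in at least two of them. Put $N=|E_1|+|E_2|+|E_3|$. Then
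\begin{equation}\label{eq:overlap}
\Ent(A\mid G)\le 2\log2\cdot\EE N,\qquad
\Ent_s(A\mid G)\le\frac1{2s}\log\EE\,16^{sN}\quad(0<s\le\tfrac16).
\end{equation}
In particular, suppose that each $|E_b|$ has the law of a $\mathrm{Binomial}(k,\rho)$ variable, where $\rho\in[0,1]$ is random. Then
\begin{equation}\label{eq:overlap-binomial}
\Ent_s(A\mid G)\le 6\,\Psi_{12s}(k\rho)\qquad(0\le s\le\tfrac1{12}).
\end{equation}
\end{lemma}

Note that $A$ may depend on $E_1,E_2,E_3$, and on any other randomness, in an arbitrary way.

\begin{proof}
Let $Q_b$ be the conditional law, given $G$, of a uniformly random subset of $E_b$:
\[
Q_b(a)=\EE\big[2^{-|E_b|}\,\ind{a\subseteq E_b}\ \big|\ G\big].
\]
Almost surely, $Q_b(a)>0$ for all $a\subseteq E_b$. For $b<c$ define
\[
T_{bc}=2^{-|E_b|-|E_c|}\sum_{a\subseteq E_b\cap E_c}\frac1{Q_b(a)} .
\]
By conditional independence,
\begin{equation}\label{eq:T}
\EE[T_{bc}\mid G]=\sum_{a:\,Q_b(a)>0}\frac{Q_b(a)Q_c(a)}{Q_b(a)}\le1 .
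\end{equation}
Let $Q$ be the law of the union of three independent sets drawn from $Q_1$, $Q_1$ and $Q_2$. This is a code given $G$. The set $A$ is the union of the three sets $A_{bc}=A\cap E_b\cap E_c$, and $1/Q_b(A_{bc})$ is one of the terms of the sum defining $T_{bc}$. Hence
\[
\frac1{Q(A)}\le\frac1{Q_1(A_{12})\,Q_1(A_{13})\,Q_2(A_{23})}\le4^N\,T_{12}T_{13}T_{23}.
\]
Taking logarithms, and using~\eqref{eq:T} and Jensen's inequality, gives the first bound in~\eqref{eq:overlap}.

By~\eqref{eq:T} and the AM--GM inequality, $\EE(T_{12}T_{13}T_{23})^{1/3}\le1$. Thus $\EE(T_{12}T_{13}T_{23})^{2s}\le1$ for $s\le1/6$. The Cauchy--Schwarz inequality now gives $\EE\,Q(A)^{-s}\le(\EE\,16^{sN})^{1/2}$, which is the second bound.

Finally, assume the binomial hypothesis. The case $s=0$ of~\eqref{eq:overlap-binomial} follows from $\EE N=3k\EE\rho$. For $0<s\le1/12$ we have $2^{12s}-1\le12s$, and so by H\"older's inequality
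\[
\EE\,16^{sN}\le\EE\,2^{12s|E_1|}=\EE\big(1+(2^{12s}-1)\rho\big)^k\le\EE\,e^{12sk\rho}. \qedhere
\]
\end{proof}

\subsection{The Learner}

We need a learner that attains the optimal rate even when its examples are labeled by a function that is only close to the class. The proof of the next lemma is in Appendix~\ref{app:robust}.

\begin{lemma}\label{lem:robust}
Let $\cH$ have VC dimension $d\ge1$. There is a deterministic learner $\cB$ with the following property. Let $P$ be a distribution on $\cX$, let $h^\star\in\cH$, let $g:\cX\to\{0,1\}$ be arbitrary, and put $\tau=P(g\ne h^\star)$. If $f$ is the output of $\cB$ on $m\ge1$ i.i.d.\ points from $P$ labeled by $g$, then
\[
\EE\exp\Big(\frac{m\,P(f\ne g)}{136}\Big)\le\exp(d+2m\tau).
\]
\end{lemma}

The learner of Theorem~\ref{thm:main} proceeds as follows, with $m=\lfloor n/3\rfloor$.
\begin{enumerate}[leftmargin=2em]
\item Run $\cB$ on three fixed disjoint blocks of $m$ labeled examples. Call the outputs $h_1,h_2,h_3$.
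\item Label the unlabeled examples $X'_1,\dots,X'_n$ by the majority vote $g$ of $h_1,h_2,h_3$.
\item Run $\cB$ on $(X'_i,g(X'_i))_{i\le n}$ and output the result $W$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the marginal of $\cD$, and fix $h^\star\in\cH$ with zero risk. Put $\rho_b=R(h_b)$. Since $n\le5m$, Lemma~\ref{lem:robust} with $\tau=0$ gives
\begin{equation}\label{eq:rho}
n\rho_b\preceq d\qquad(b=1,2,3).
\end{equation}

\emph{Information.} Define
\[
E_b=\{i\le n:h_b(X'_i)\ne h^\star(X'_i)\},\qquad A=\{i\le n:g(X'_i)\ne h^\star(X'_i)\}.
\]
The classifiers $h_b$ are independent of each other and of $X'$. So the sets $E_b$ are conditionally independent given $X'$, and $|E_b|$ is $\mathrm{Binomial}(n,\rho_b)$ given $h_b$. Each element of $A$ lies in at least two of these sets. By~\eqref{eq:overlap-binomial} and~\eqref{eq:rho},
\begin{equation}\label{eq:A}
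\Ent_s(A\mid X')\le 6\,\Psi_{12s}(n\rho_1)=O(d)
\end{equation}
for a sufficiently small absolute constant $s$. As $h^\star$ is fixed, $X'$ and $A$ determine the input of Step~3, and hence $W$. This proves~(i). Fix a code $Q$ for $W$ given $X'$ with $\log(1/Q(W))\preceq d$.

\emph{Risk.} Put $\tau=P(g\ne h^\star)$. Then $\tau\le\rho_1+\rho_2+\rho_3$, so $n\tau\preceq d$. Conditionally on $S$, the function $g$ is fixed and $X'$ is an i.i.d.\ sample from $P$. By Lemma~\ref{lem:robust},
\[
\EE\exp\Big(\frac{nP(W\ne g)}{136}-2n\tau\Big)\le e^d .
\]
Hence $nP(W\ne g)\preceq d$. Since $R(W)\le P(W\ne g)+\tau$, we get $nR(W)\preceq d$.

\emph{Training error.} For a fixed classifier $w$ we have $\EE\,2^{n\hat R(w)}=(1+R(w))^n\le e^{nR(w)}$. Since $S$ is independent of $X'$,
\[
\EE\Big[Q(W)\,2^{n\hat R(W)}e^{-nR(W)}\Big]\le\EE\sum_wQ(w)\,2^{n\hat R(w)}e^{-nR(w)}\le1 .
\]
So $n\hat R(W)\log2-nR(W)-\log(1/Q(W))\preceq d$. Adding the bounds on the last two terms gives $n\hat R(W)\preceq d$. This proves~(ii).

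\emph{The consistent variant.} Let $K$ be the set of entries of $Z$ on which $W$ errs. It contains $n\hat R(W)$ training entries. Given $(S,X')$, the number $k'$ of its ghost entries is $\mathrm{Binomial}(n,R(W))$, so $\EE[2^{k'}e^{-nR(W)}]\le1$. By~(ii), $|K|\preceq d$.

Given $(Z,X')$, the classifier $W^+$ is determined by $W$ together with the subset of $K$ that consists of training entries. Encode $W$ by $Q$. Since $W$ and $Z$ determine $K$, we may then encode this subset by the uniform distribution on the subsets of $K$. The total length is $\log(1/Q(W))+|K|\log2\preceq d$. After decreasing $s$ if necessary, this proves~(iii).
\end{proof}

No separate unlabeled sample is needed if the model is used to answer queries, because the first queries can serve as $X'$. This is the interaction pattern of everlasting prediction~\cite{NNSY23}.

\begin{corollary}\label{cor:stream}
Let $\cH$ have VC dimension $d\ge1$. There is a deterministic predictor that receives $n\ge3$ examples from a realizable distribution and then answers, one at a time, an infinite sequence of i.i.d.\ queries from its marginal, such that:
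each answer is produced by a classifier $f$ with $nR(f)\preceq d$, and the entire sequence of answers has entropy $O(d)$ conditionally on the queries.
\end{corollary}

\begin{proof}
Answer the first $n$ queries with $g$ and all later ones with $W$. The answers are determined by the queries and by the set $A$ in~\eqref{eq:A}.
\end{proof}

\section{A Limitation: The Number of Unlabeled Examples}\label{sec:lower}

Theorem~\ref{thm:main} reaches expected error $\epsilon$ with $O(d/\epsilon)$ examples of each kind. One might hope to replace unlabeled examples by additional labeled ones, at the price of a larger bound on the information. The next theorem rules this out.

\begin{theorem}\label{thm:lower}
For every $d\ge1$ there is a class $\cH$ of VC dimension $d$ on a countable domain with the following property. Consider any randomized learner that uses $n\ge1$ labeled and $u\ge0$ unlabeled examples. If $I(W;S\mid X')$ is bounded uniformly over realizable distributions, then some realizable distribution has
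\[
\EE R(W)\ge\frac{d}{13\max\{d,u\}} .
\]
\end{theorem}

\begin{proof}[Proof sketch]
The class consists of $d$ independent threshold functions on $d$ copies of $\NN$. We give each copy so little mass that it receives no unlabeled example with probability at least $1/2$. By Ramsey's theorem, we may assume that the probability of predicting $1$ depends only on the order of the points involved. In a copy without unlabeled examples, an accurate learner must make this probability jump at some labeled example. The output then reveals a fixed amount of information about each binary digit of the position of that example, and the number of digits is unbounded. The full proof is in Appendix~\ref{app:lower}.
\end{proof}

The method follows~\cite{ALMM19,LM20}, and the case $u=0$ is a form of the impossibility result of~\cite{LM20}. For a related lower bound of order $1/\epsilon$ on the public data needed for private learning, see~\cite{ABM19}. Together, Theorems~\ref{thm:main} and~\ref{thm:lower} exhibit a threshold. For $\epsilon<1/13$, the worst-case information needed to reach expected error $\epsilon$ is infinite with fewer than $d/(13\epsilon)$ unlabeled examples, and it is $O(d)$ with $O(d/\epsilon)$ of them.

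\section{Universality of Evaluated Information at All Confidence Levels}\label{sec:universal}

In this section there are no unlabeled examples, and the label space $\cY$ is arbitrary. Given a possibly randomized learner $\cB$, define a learner $\cB^{(3)}$ as follows. It runs $\cB$ independently on three fixed disjoint blocks of $\lfloor n/3\rfloor$ examples. On an input that occurs in $S$ it predicts the observed label. On any other input it predicts a label proposed by at least two of the three outputs, or the label of the first output if there is no such label.

\begin{theorem}\label{thm:universal}
Let $\cB$ be any learner, let $n\ge3$, and let $\cD$ be any distribution under which the label is a function of the input. Let $\rho$ be the risk of the output of $\cB$ on $\lfloor n/3\rfloor$ examples. Then $\cB^{(3)}$ is consistent, and its output $W$ and loss array $L$ satisfy, for all $0\le s\le1/12$,
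\[
\log2\cdot\Psi_\lambda\big(nR(W)\big)\ \le\ \Ent_s(L\mid Z)\ \le\ 12\,\Psi_{24s}(n\rho),\qquad\lambda=\frac{s\log2}{1+s}.
\]
In particular, the eCMI of $\cB^{(3)}$ is at most $12\,n\,\EE\rho$.
\end{theorem}

\begin{proof}
Consistency is clear, and the left inequality is Proposition~\ref{prop:gen}(b).

Let $m=\lfloor n/3\rfloor$, and let $h_1,h_2,h_3$ be the three outputs of $\cB$. Let $E_b$ be the set of entries of $Z$ on which $h_b$ errs, excluding the $m$ entries on which $h_b$ was trained. Given $Z$, the set $E_b$ depends only on the coordinates of $U$ in block $b$ and on the randomness of the $b$th run. So the three sets are conditionally independent given $Z$. The $2n-m$ entries not used by $h_b$ are i.i.d.\ from $\cD$ and independent of $h_b$. Hence $|E_b|$ has the law $\mathrm{Binomial}(2n-m,\rho)$.

Let $A$ be the set of entries with $L_{i,j}=1$. An entry in $A$ is a ghost entry whose input does not occur in $S$. If two of the $h_b$ were correct on it, then $W$ would be correct too. So it lies in at least two of the sets $E_b$. Lemma~\ref{lem:overlap} gives
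\[
\Ent_s(L\mid Z)=\Ent_s(A\mid Z)\le6\,\Psi_{12s}(2n\rho)=12\,\Psi_{24s}(n\rho). \qedhere
\]
\end{proof}

\begin{remark}
At $s=0$, Theorem~\ref{thm:universal} is closely related to the reduction of Hanneke and Wang~\cite{HW26}. Their main bound also holds for worst-case supersamples, and is stated in terms of the worst-case expected risk of the base learner. The main new content here is the range $s>0$. The theorem holds separately for each distribution and refers to no hypothesis class. It therefore applies to multiclass problems, to partial concept classes and to distribution-dependent rates.
\end{remark}

Taking $\cB$ from Lemma~\ref{lem:robust}, we have $n\rho\preceq d$. This gives the information-theoretic account of the optimal PAC bound sought in~\cite{HDMR21}.

\begin{corollary}\label{cor:pac}
There are absolute constants $C,s>0$ such that every class of VC dimension $d\ge1$ has a deterministic consistent learner with $\Ent_s(L\mid Z)\le Cd$ for all $n\ge3$ and all realizable $\cD$. Consequently, by Proposition~\ref{prop:gen}(b), its risk is $O\big((d+\log(1/\delta))/n\big)$ with probability at least $1-\delta$, for every $\delta\in(0,1)$.
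\end{corollary}

\section{Remaining Gaps and Open Questions}

We have not resolved the question of~\cite{SZ20open} for improper learners that receive labeled data only. One cannot simply use part of $S$ in place of $X'$, since $W$ may depend on all of $X'$ and would then reveal that part of $U$. Theorem~\ref{thm:main} does locate the difficulty. The labels can always be conveyed with $O(d)$ bits, so any obstruction must come from what the hypothesis reveals about the marginal distribution. Theorem~\ref{thm:lower} shows that such an obstruction exists for mutual information. We do not know whether one exists for CMI.

Theorem~\ref{thm:universal} is a black-box result, whereas Theorem~\ref{thm:main} relies on a student that tolerates a few wrong labels. It would be interesting to know whether, with enough unlabeled data, every learner with risk $\epsilon$ can be converted into one with risk $O(\epsilon)$ and mutual information $O(1+n\epsilon)$.

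Finally, the construction of Lemma~\ref{lem:robust} is not computationally efficient. We leave open whether Theorem~\ref{thm:main} can be achieved with polynomially many calls to an empirical risk minimizer.

\newpage
\appendix

\section{Known Information Bounds for VC Classes}\label{app:known}

The table lists bounds that hold for every class of VC dimension $d$ in the realizable setting. The last column records whether the bound yields the optimal rate.

\begin{center}\small
\begin{tabular}{lllll}
\toprule
Information in & Given & Bound & Reference & Optimal rate\\
\midrule
hypothesis & nothing & unbounded & \cite{LM20} & no\\
hypothesis & unlabeled data & $O(d\log(n/d))$ & covering; \cite{XR17,ABM19} & no\\
hypothesis & supersample & $O(d\log n)$ & \cite{SZ20,GSZ21} & no\\
losses & supersample & $O(d)$ & \cite{HW26} & in expectation\\
\midrule
hypothesis & unlabeled data & $O(d)$ & Theorem~\ref{thm:main} & for all $\delta$\\
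losses & supersample & $O(d)$ & Corollary~\ref{cor:pac} & for all $\delta$\\
\bottomrule
\end{tabular}
\end{center}

A leave-one-out variant of the eCMI also gives the optimal rate in expectation~\cite{HMRD22}.

\section{Proof of Proposition~\ref{prop:gen}}\label{app:gen}

(a) Put $\phi(w,S)=nR(w)/2-n\hat R(w)\log2$. For fixed $w$ we have $\EE\,2^{-n\hat R(w)}=(1-R(w)/2)^n\le e^{-nR(w)/2}$, and so $\EE e^{\phi(w,S)}\le1$. Since $S$ is independent of $X'$, the Donsker--Varadhan inequality, applied conditionally on $X'$, gives $\EE\phi(W,S)\le I(W;S\mid X')$. This is the first claim.

For any code $Q$ given $X'$,
\[
\EE\big[Q(W)e^{\phi(W,S)}\big]\le\EE\sum_wQ(w)e^{\phi(w,S)}\le1 .
\]
By Markov's inequality, each of the bounds
\[
\phi(W,S)\le\log\frac1{Q(W)}+\log\frac2\delta,\qquad
\log\frac1{Q(W)}\le\Psi_s\Big(\log\frac1{Q(W)}\Big)+\frac1s\log\frac2\delta
\]
fails with probability at most $\delta/2$. Combine them and let $Q$ approach the infimum.

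(b) Let $|\ell|$ be the number of ones in an array $\ell$. For a consistent learner, $L=\ell$ requires all these $|\ell|$ entries to be ghost entries. Therefore $\PP(L=\ell\mid Z,X')\le2^{-|\ell|}$, and every code $Q$ given $(Z,X')$ satisfies
\begin{equation}\label{eq:kraft}
\EE\big[2^{|L|}Q(L)\big]\le1 .
\end{equation}
Given $W$, the variable $|L|$ is $\mathrm{Binomial}(n,R(W))$. The case $s=0$ follows from~\eqref{eq:kraft} by Jensen's inequality.

For $s>0$ put $\theta=s/(1+s)$, so that $\lambda=\theta\log2$. By convexity, $2^{\theta r}\le1+(2^\theta-1)r$ for $r\in[0,1]$. Together with H\"older's inequality and~\eqref{eq:kraft}, this gives
\[
\EE e^{\lambda nR(W)}\le\EE\,2^{\theta|L|}
\le\big(\EE[2^{|L|}Q(L)]\big)^{\theta}\big(\EE\,Q(L)^{-s}\big)^{1-\theta}
\le\exp\Big(\theta\,\Psi_s\big(\log(1/Q(L))\big)\Big).
\]
Take the infimum over $Q$. The tail bound follows from Markov's inequality. \qed

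\section{Proof of Lemma~\ref{lem:robust}}\label{app:robust}

We use the following theorem of Haussler, Littlestone and Warmuth~\cite{HLW94}: if $F$ is finite and $V\subseteq\{0,1\}^F$ has VC dimension at most $D$, then the subgraph of the Hamming cube induced by $V$ has an orientation with all out-degrees at most $D$.

\paragraph{An orientation of the whole cube.}
Fix a finite set $F\subseteq\cX$. For $v\in\{0,1\}^F$, let $w(v)$ be $d$ plus the Hamming distance from $v$ to $\cH|_F$. We claim that the cube $\{0,1\}^F$ has an orientation in which each $v$ has out-degree at most $15\,w(v)$.

First, for each integer $r\ge0$, the set $\{v:w(v)\le d+r\}$ has VC dimension at most $5(d+r)$. Indeed, suppose that it shatters $q\ge5(d+r)$ points. Every pattern on these points is within distance $r$ of a pattern of $\cH$. By the Sauer--Shelah lemma,
\[
2^q\le\sum_{i\le d}\binom qi\sum_{i\le r}\binom qi\le\sum_{i\le d+r}\binom{2q}i\le\Big(\frac{2eq}{d+r}\Big)^{d+r}.
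\]
Thus $2^t\le2et$ for $t=q/(d+r)\ge5$, which is false.

For $j\ge0$ let $V_j=\{v:2^{j-1}\le w(v)\le2^j\}$. Its VC dimension is at most $5\cdot2^j$, so its induced subgraph has an orientation with out-degrees at most $5\cdot2^j$. The values of $w$ at adjacent vertices are positive integers that differ by at most one. Hence every edge of the cube lies inside some $V_j$, and we orient it according to the first such $j$. A vertex $v$ belongs to $V_j$ only if $w(v)\le2^j\le2w(v)$, and these values of $2^j$ sum to at most $3w(v)$. The claim follows. Fix one such orientation for each $F$.

\paragraph{A leave-one-out bound.}
Given labeled examples and a test point $x$, predict as follows. If $x$ occurs among the examples, output its observed label. Otherwise let $F$ consist of $x$ and the inputs of the examples. The observed labels determine an edge of $\{0,1\}^F$ in direction $x$. Output the label that the head of this edge gives to $x$. This rule does not depend on the order of the examples.

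Suppose that $x_1,\dots,x_t$ are labeled by $g$, and let $F$ be the set of these points. If the rule errs on $x_i$ when trained on the other $t-1$ examples, then $x_i$ occurs only once, and the edge at $g|_F$ in direction $x_i$ points away from $g|_F$. So the number of such indices $i$ is at most
\begin{equation}\label{eq:loo}
15\,w(g|_F)\le15\big(d+|\{i\le t:g(x_i)\ne h^\star(x_i)\}|\big).
\end{equation}

\paragraph{The learner.}
Let $X_1,\dots,X_m$ be the sample from $P$. Let $f_t$ be the classifier given by the rule above on the first $t$ examples. Put $J=\{\lfloor m/2\rfloor+1,\dots,m\}$. The learner $\cB$ outputs the majority vote $f$ of the classifiers $f_{t-1}$, $t\in J$, with ties broken in favor of $0$. The analysis adapts that of~\cite{ACSZ23}. Define
\[
\xi_t=\ind{f_{t-1}(X_t)\ne g(X_t)},\qquad r_t=P(f_{t-1}\ne g),\qquad k=|\{i\le m:g(X_i)\ne h^\star(X_i)\}|,
\]
and put $\Xi=\sum_{t\in J}\xi_t$ and $\Sigma=\sum_{t\in J}r_t$. We show that each of the variables
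\[
M_1=2^{-\Xi}e^{\Sigma/2},\qquad M_2=2^{\Xi}e^{-15(d+k)},\qquad M_3=e^{k-(e-1)m\tau}
\]
has expectation at most one.

For $M_1$, note that $\EE[2^{-\xi_t}\mid X_1,\dots,X_{t-1}]=1-r_t/2\le e^{-r_t/2}$, and condition successively. For $M_3$, note that $k$ is $\mathrm{Binomial}(m,\tau)$.

For $M_2$, let $\cG_t$ be generated by the multiset $\{X_1,\dots,X_t\}$ and by $X_{t+1},\dots,X_m$. These $\sigma$-algebras decrease with $t$. The variable $\xi_t$ is $\cG_{t-1}$-measurable, and $k$ is $\cG_m$-measurable. By exchangeability and~\eqref{eq:loo},
\[
\EE[2^{\xi_t}\mid\cG_t]\le1+15(d+k)/t .
\]
Condition successively on $\cG_t$, for $t\in J$ in increasing order. Since $\sum_{t\in J}1/t\le1$, we obtain $\EE[2^\Xi\mid\cG_m]\le e^{15(d+k)}$, as required.

By the weighted AM--GM inequality, $\EE(M_1M_2M_3^{15})^{1/17}\le1$. Since
\[
M_1M_2M_3^{15}=\exp\big(\Sigma/2-15d-15(e-1)m\tau\big),
\]
it follows that $\EE e^{\Sigma/34}\le e^{d+2m\tau}$. Finally, wherever $f$ differs from $g$, at least half of the voters do. Hence $P(f\ne g)\le2\Sigma/|J|\le4\Sigma/m$, and the lemma follows. \qed

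\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $\cX=\{\bot\}\cup([d]\times\NN)$. For $\theta\in\NN^d$ put $h_\theta(\bot)=0$ and $h_\theta(b,a)=\ind{a\ge\theta_b}$. The class of all $h_\theta$ has VC dimension $d$. We call $b$ the \emph{block} and $a$ the \emph{position} of the point $(b,a)$. Fix a learner whose mutual information is uniformly bounded over realizable distributions.

\paragraph{Homogeneous positions.}
Consider a tuple $(S,X')$, or a tuple $(S,X',x)$ that includes a test point. Call it \emph{generic} if its points other than $\bot$ have distinct positions. The \emph{type} of a generic tuple records which points equal $\bot$, the blocks of the other points, the labels in $S$, and the relative order of all positions. There are finitely many types, and a generic tuple is determined by its type and its set of positions.

Put $\eta=1/(16n)$. For each $k\le n+u+1$, color each $k$-subset of $\NN$ by the list of the values $\PP(W(x)=1)$ over all types with $k$ positions, each rounded to a multiple of $\eta$. By the infinite Ramsey theorem, there is an infinite set of positions on which $\PP(W(x)=1)$ is within $\eta$ of a number that depends only on the type of $(S,X',x)$. We use only these positions, and rename them $1,2,3,\dots$ in increasing order.

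\paragraph{The distributions.}
Let $M=2^\ell$ and $p=1/(2\max\{d,u\})$. In block $b$, the \emph{negative half} consists of the $M$ even positions in $((4b-4)M,(4b-2)M]$, with label $0$. The \emph{positive half} consists of the $M$ even positions in $((4b-2)M,4bM]$, with label $1$. The distribution $\cD_M$ spreads mass $p/2$ uniformly over each of these halves, and puts the remaining mass on $(\bot,0)$. It is realizable.

As $M\to\infty$, the pair $(S,X')$ is generic with probability tending to one. The probability of each type $\omega$ converges to a limit $\pi(\omega)$, because the points are assigned to halves with fixed probabilities and distinct points within a half appear in uniformly random order.

Fix a block $b$ and a type $\omega$ with $\pi(\omega)>0$ in which block $b$ contains no unlabeled example. Let $r\le n$ be the number of labeled examples in block $b$. Consider a test point $x$ in block $b$ with a new position in $((4b-4)M,4bM]$. The type of $(S,X',x)$ is determined by $\omega$ and by the number $i\in\{0,\dots,r\}$ of labeled examples of block $b$ that lie below $x$. So $\PP(W(x)=1)$ is within $\eta$ of a number $q_i$ that does not depend on $M$.

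\paragraph{Bounded information forbids jumps.}
We claim that $|q_i-q_{i-1}|\le1/(4n)$ for $1\le i\le r$. Suppose that this fails for some $i$. Let $S_j$ be the labeled example that has rank $i$ in block $b$ under $\omega$, and let $\Gamma$ be the half that contains it under $\omega$. Let $O$ consist of $X'$, the other labeled examples $S_{-j}$, and the indicator of $S_j\in\Gamma$. Given $O$, on the event $S_j\in\Gamma$, the location of $S_j$ in $\Gamma$ is described by independent uniform bits $\beta_1,\dots,\beta_\ell$, the most significant first. Set these bits to zero off this event. By the chain rule,
\begin{equation}\label{eq:bits}
I(W;S\mid X')\ge I(W;S_j\mid X',S_{-j})\ge\sum_{k=1}^{\ell}I(W;\beta_k\mid O,\beta_{<k}).
\end{equation}

Let $F_k$ be the event that $S_j\in\Gamma$, that the dyadic part of $\Gamma$ specified by $\beta_{<k}$ contains no other example, and that $(S,X')$ has type $\omega$. When this dyadic part contains no other example, moving $S_j$ within it does not change the type. Hence $F_k$ is determined by $(O,\beta_{<k})$. By a union bound,
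\[
\PP(F_k)\ge\PP(\text{the type is }\omega)-(n+u)2^{1-k}.
\]
This is at least $\pi(\omega)/2$ once $M$ is large and $k\ge k_0$, where $k_0$ does not depend on $M$.

On $F_k$, let $x$ be the point of block $b$ whose odd position separates the two halves of the dyadic part. If $\beta_k=0$, then exactly $i$ labeled examples of block $b$ lie below $x$. If $\beta_k=1$, then exactly $i-1$ do. The two conditional probabilities of $W(x)=1$ therefore differ by at least $\Delta=1/(4n)-2\eta=1/(8n)$. By Pinsker's inequality, the mutual information between $W(x)$ and the uniform bit $\beta_k$ is at least $\Delta^2/2$ at each value of $(O,\beta_{<k})$ in $F_k$. So~\eqref{eq:bits} gives
\[
I(W;S\mid X')\ge(\ell-k_0)\,\frac{\pi(\omega)}{256\,n^2}.
\]
This tends to infinity with $\ell$, contrary to our assumption. The claim follows.

\paragraph{The risk.}
By the claim, $\max_iq_i-\min_iq_i\le1/4$. A fresh example from block $b$ is negative or positive with equal probability, and its position is new with probability $1-o(1)$. Given the type $\omega$, it is therefore misclassified with probability at least
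\[
\tfrac12\Big(\min_iq_i-\eta+1-\max_iq_i-\eta\Big)-o(1)\ge\tfrac5{16}-o(1).
\]
Block $b$ contains no unlabeled example with probability at least $1-up\ge1/2$. Summing over the types and over the $d$ blocks, each of mass $p$, we obtain under $\cD_M$
\[
\EE R(W)\ge dp\cdot\frac12\cdot\frac5{16}-o(1)=\frac{5d}{64\max\{d,u\}}-o(1).
\]
Since $5/64>1/13$, the theorem follows by taking $M$ large. \qed

\end{document}
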